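\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Optimal recurrence along polynomials at primes]{A simpler proof of optimal recurrence along polynomials at primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\mathcal B,\mu,T)$ be an ergodic system, $A\in\mathcal B$, $\epsilon>0$ and $k\le 3$. Donoso, Le, Moreira and Sun proved that if $f\in\Z[x]$ vanishes at $1$ or at $-1$, then
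\[
\mu(A\cap T^{-f(p)}A\cap\dots\cap T^{-kf(p)}A)>\mu(A)^{k+1}-\epsilon
\]
for a set of primes $p$ of positive lower relative density. We give a simpler proof. It does not use the decomposition of correlations into a nilsequence and a null sequence, the limit formula for multiple averages on nilsystems, or any earlier optimal recurrence theorem. The four-term bound is obtained from the three-term formula by a commutator identity. The same argument covers Hardy field sequences and arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Given a measure preserving system $(X,\mathcal B,\mu,T)$, a set $A\in\mathcal B$, $k\in\N$ and $\epsilon>0$, put
\begin{equation}\label{eq:R}
\begin{aligned}
\phi_k(m)&=\mu(A\cap T^{-m}A\cap\dots\cap T^{-km}A),\\
R&=\{m\in\Z\colon \phi_k(m)>\mu(A)^{k+1}-\epsilon\}.
\end{aligned}
\end{equation}
The constant $\mu(A)^{k+1}$ is the limit of $\phi_k(m)$ in a Bernoulli system, so it cannot be raised, and one speaks of \emph{optimal recurrence} when $R$ is large. Khintchine \cite{Kh} showed that $R$ is syndetic for $k=1$. Bergelson, Host and Kra \cite{BHK} did the same for $k=2,3$ in ergodic systems. They also showed, in part with Ruzsa, that the statement fails for $k\ge4$, and fails for $k=2$ without ergodicity.

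It is natural to ask which sparse sequences must visit $R$. Frantzikinakis \cite{F08} treated integer polynomials with zero constant term, and simplified the proof in \cite{BHK} by averaging over Bohr sets. Donoso, Le, Moreira and Sun \cite{DLMS} then settled a question of Kra by treating polynomials evaluated at primes. This note gives a new proof of their theorem.

\subsection{Optimal recurrence along \texorpdfstring{$\{f(p),2f(p),\dots,kf(p)\}$}{(f(p),2f(p),...,kf(p))}}
We write $p_n$ for the $n$-th prime.

\begin{theorem}\label{thm:primes}
Suppose that $f\in\Z[x]$ has, for every $q\in\N$, a root modulo $q$ that is coprime to $q$. This holds in particular if $f(1)=0$ or $f(-1)=0$. Then for every ergodic system $(X,\mathcal B,\mu,T)$ and all $A\in\mathcal B$, $\epsilon>0$ and $k\in\{1,2,3\}$, the set
\[
\big\{n\in\N\colon \mu(A\cap T^{-f(p_n)}A\cap\dots\cap T^{-kf(p_n)}A)>\mu(A)^{k+1}-\epsilon\big\}
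\]
has positive lower density.
\end{theorem}

The case $f(1)f(-1)=0$ is \cite[Theorem 1.2]{DLMS}. The weaker hypothesis costs nothing in the proof, and the rotation on $\Z/q\Z$ with $A=\{0\}$ shows that it is necessary. We also recover \cite[Theorems 1.3 and 1.4]{DLMS}.

\begin{theorem}\label{thm:others}
Let the system be ergodic, let $k\in\{1,2,3\}$, and let $R$ be as in \eqref{eq:R}.
\begin{enumerate}
\item If $q\in\N$, $r\in\Z$ and $T^q$ is ergodic, then $\{n\in\N\colon qn+r\in R\}$ is syndetic.
\item If $f$ is a Hardy field function of polynomial growth such that $|f(x)-cQ(x)|/\log x\to\infty$ for all $c\in\R$ and $Q\in\Z[x]$, then $\{n\in\N\colon\lfloor f(n)\rfloor\in R\}$ has positive lower density.
\end{enumerate}
\end{theorem}

\subsection{The proof and its relation to earlier work}
In \cite{DLMS}, the theorem on primes is a short deduction from four substantial results:
\begin{itemize}
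\item Leibman's decomposition of a correlation sequence into a nilsequence and a null sequence \cite{L10};
\item Le's theorem that the null sequence remains null along the primes \cite{Le};
\item Le's equidistribution theorem for prime orbits in nilsystems \cite{Le};
\item Frantzikinakis's optimal recurrence theorem \cite[Theorem C]{F08}, which in turn rests on Ziegler's limit formula \cite{Z05}.
\end{itemize}
The simplification is that all of these, including the limit formula, are removed. We do not use the recurrence theorem of \cite{BHK} either. We keep three general theorems, stated in Section~\ref{sec:background}, on which the earlier proof also depends: Leibman's equidistribution criterion, the existence of characteristic nilfactors, and the Gowers uniformity of the primes. Apart from classical facts, everything else needed for Theorem~\ref{thm:primes} is proved below.

Two observations make this possible. First, there is no need to approximate $\phi_k(f(p_n))$ for individual $n$. It is enough to know that a correlation sequence with mean zero on every arithmetic progression has mean zero along $f(p_n)$. Since this statement is linear in the sequence, it passes through integrals by dominated convergence, and no decomposition is required.

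Second, the distribution of four-term progressions need not be computed separately. In a $2$-step nilsystem, when the common difference lies in a small Bohr set, the first three points of a progression determine the fourth up to a small error. The distribution of the first three is already given by the Kronecker factor.

Several ingredients are borrowed. The restriction to Bohr sets and the final use of the Cauchy--Schwarz inequality follow \cite{BHK,F08}. That three terms of a progression constrain the fourth in a $2$-step nilsystem is classical; see the survey \cite{Z14}. The new point, as far as we know, is to use this constraint in place of the limit formula. Lemma~\ref{lem:nil} is the substitution argument of \cite{F08}, where the proof is credited to Leibman. Lemma~\ref{lem:pet} and its use for primes are due to Frantzikinakis, Host and Kra \cite[Lemma 3.5 and Proposition 3.6]{FHK}, and rely on Bergelson's PET induction \cite{B}. We include short proofs of both lemmas. Proposition~\ref{prop:criterion} is modelled on the recurrence criterion of Kamae and Mend\`es France \cite{KM}, which Frantzikinakis and Kuca \cite{FK} extended to multiple recurrence.

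The lower bound is proved in Section~\ref{sec:means}, and Theorems~\ref{thm:primes} and~\ref{thm:others} are deduced in Section~\ref{sec:sequences}.

\section{Background}\label{sec:background}

Systems are invertible and live on standard probability spaces. This loses nothing, since our statements concern only the stationary process $\one_A(T^nx)$. We write $TF=F\circ T$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. The group of eigenvalues of an ergodic $T$ is denoted by $\sigma(T)\subset\T$. Thus $\theta\in\sigma(T)$ means that $T\xi=e(\theta)\xi$ for some $\xi$ with $|\xi|=1$. We put $\langle a(n)\rangle=\lim_{N\to\infty}\frac1N\sum_{n=1}^Na(n)$ when the limit exists.

\subsection{Nilmanifolds and nilsystems}
An \emph{$s$-step nilmanifold} is a quotient $Y=G/\Gamma$ of an $s$-step nilpotent Lie group by a discrete cocompact subgroup. With its Haar measure $\mu_Y$ and a \emph{nilrotation} $x\mapsto\tau x$, where $\tau\in G$, it is a \emph{nilsystem}. We write $G^0$ for the identity component of $G$, and $[a,b]=aba^{-1}b^{-1}$. A sequence is \emph{well distributed} if it equidistributes along all intervals of length tending to infinity.

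\begin{theorem}[Leibman \cite{L05a}]\label{thm:leibman}
Let $Y=G/\Gamma$ be a nilmanifold, $\tau\in G$ and $x\in Y$.
\begin{enumerate}
\item The closure of $\{\tau^mx\colon m\in\Z\}$ is a nilmanifold. If it has $q$ components, then $\tau$ permutes them cyclically, and $\tau^q$ acts on each of them as a minimal nilrotation.
\item Let $Y$ be connected and $Q\in\Z[n]$. If the image of $(\tau^{Q(n)}x)$ in the torus $G/[G^0,G^0]\Gamma$ is well distributed, then $(\tau^{Q(n)}x)$ is well distributed in $Y$.
\end{enumerate}
\end{theorem}

We also use the standard description of an ergodic $2$-step nilsystem $Y$; see \cite[Chapter 11]{HK18}. One may take $G$ to be generated by $G^0$ and $\tau$. The subgroup $G_2=[G,G]$ is then closed and central, and the compact abelian group $K=G_2/(G_2\cap\Gamma)$ acts freely on $Y$. The Kronecker factor is the compact abelian group $G/G_2\Gamma$, and the conditional expectation onto it is
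\begin{equation}\label{eq:fiber}
\widetilde F(x)=\int_KF(ux)\,du.
\end{equation}

\subsection{Nilfactors and correlation sequences}

\begin{theorem}[Host--Kra \cite{HK05,HK05b}, Ziegler \cite{Z07}, Leibman \cite{L05b}]\label{thm:HK}
Every ergodic system has factors $Z_1\subset Z_2\subset\cdots$ such that $Z_1$ is the Kronecker factor, $Z_s$ is an inverse limit of ergodic $s$-step nilsystems, and the following holds. If $P_1,\dots,P_\ell\in\Z[n]$ and their pairwise differences are nonconstant, then there is $s$ such that
\[
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\prod_{j=1}^\ell T^{P_j(n)}F_j=0\quad\text{in }L^2(\mu)
\]
whenever $F_1,\dots,F_\ell\in L^\infty(\mu)$ and $\E(F_j|Z_s)=0$ for some $j$. If the $P_j$ are linear and $\ell\ge2$, one can take $s=\ell-1$.
\end{theorem}

\begin{definition}
A \emph{correlation sequence} of an ergodic system is a sequence
\begin{equation}\label{eq:corr}
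c(m)=\int F_0\cdot T^mF_1\cdots T^{\ell m}F_\ell\,d\mu,\qquad F_0,\dots,F_\ell\in L^\infty(\mu).
\end{equation}
It is \emph{aperiodic} if $\frac1{N-M}\sum_{n=M}^{N-1}c(qn+r)\to0$ as $N-M\to\infty$, for all $q\in\N$ and $r\in\Z$.
\end{definition}

Taking $F_2=1$ if necessary, we may assume $\ell\ge2$. Once $F_1,\dots,F_\ell$ have been replaced by their conditional expectations on $Z_s$, doing the same to $F_0$ does not change \eqref{eq:corr}. So Theorem~\ref{thm:HK} gives
\begin{equation}\label{eq:aper}
\E(F_j|Z_{\ell-1})=0\text{ for some }j\in\{0,\dots,\ell\}\quad\Longrightarrow\quad c\text{ is aperiodic}.
\end{equation}

\subsection{Gowers uniformity of the primes}
Fix $N$. For $b\colon\Z\to\R$ supported in $[1,N]$, let $\Delta_hb(n)=b(n)b(n+h)$ and
\[
\|b\|_{U^1}=\Big|\frac1N\sum_nb(n)\Big|,\qquad
\|b\|_{U^{s+1}}^{2^{s+1}}=\frac1N\sum_{|h|<N}\|\Delta_hb\|_{U^s}^{2^s}.
\]
These are the usual Gowers norms on $[1,N]$, up to factors bounded in terms of $s$. H\"older's inequality gives
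\begin{equation}\label{eq:holder}
\frac1N\sum_{|h|<N}\|\Delta_hb\|_{U^s}\le2\|b\|_{U^{s+1}}^2.
\end{equation}
Let $\Lambda'(m)$ be $\log m$ if $m$ is prime and $0$ otherwise. Let $W$ be the product of the primes below $w$, and put $\Lambda'_{w,r}(n)=\frac{\varphi(W)}W\Lambda'(Wn+r)$, where $\varphi$ is Euler's function. We quote the next result in the form given in \cite[Theorem 2.2]{FHK}.

\begin{theorem}[Green--Tao \cite{GT10,GT12}, Green--Tao--Ziegler \cite{GTZ}]\label{thm:GTZ}
For every $s\ge2$,
\[
\lim_{w\to\infty}\limsup_{N\to\infty}\ \max_{1\le r\le W,\ (r,W)=1}\big\|(\Lambda'_{w,r}-1)\one_{[1,N]}\big\|_{U^s}=0.
\]
\end{theorem}

\section{Optimal recurrence along a mean}\label{sec:means}

A \emph{mean} is a positive linear functional $\sL$ on $\ell^\infty(\Z)$ with $\sL(1)=1$. We write $\sL_m$ to indicate the variable. The set of means is weak$^*$ compact. Throughout this section we fix an ergodic system, $A\in\mathcal B$, $\epsilon>0$ and $k\in\{1,2,3\}$.

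\begin{proposition}\label{prop:criterion}
Let $\sL$ be a mean such that
\begin{enumerate}
\item[(i)] $\sL(c)=0$ for every aperiodic correlation sequence $c$ of the system;
\item[(ii)] $\sL(\one_{q\Z})>0$ for every $q\in\N$ with $1/q\in\sigma(T)$.
\end{enumerate}
Then $\sL(\one_R)>0$.
\end{proposition}

Call a mean $\sM$ \emph{localized} if
\begin{enumerate}
\item[(a)] $\sM_m(\|m\theta\|)=0$ for every $\theta\in\sigma(T)$;
\item[(b)] $\sM(c)=0$ whenever $c$ is given by \eqref{eq:corr} with $\ell\in\{2,3\}$ and $\E(F_j|Z_{\ell-1})=0$ for some $j$.
\end{enumerate}
If $\sM(\one_R)=0$, then $\sM(\phi_k)\le\mu(A)^{k+1}-\epsilon$. The proposition therefore follows from the next two lemmas.

\subsection{Restriction to \texorpdfstring{Bohr$_0$}{Bohr0} sets}

\begin{lemma}\label{lem:localize}
If $\sL$ satisfies \textup{(i)} and \textup{(ii)} and $\sL(\one_R)=0$, then $\sM(\one_R)=0$ for some localized mean $\sM$.
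\end{lemma}

\begin{proof}
Take $\delta>0$ and $\theta=(\theta_1,\dots,\theta_d)\in\sigma(T)^d$. Let $H$ be the closure of $\Z\theta$ in $\T^d$, and put
\[
\eta(y)=\prod_{i=1}^d\max(0,\delta-\|y_i\|)\quad(y\in H),\qquad \rho(m)=\eta(m\theta).
\]
Each character $\chi$ of $H$ extends to $\T^d$, so $\chi(m\theta)=e(m\beta)$ for some $\beta\in\sigma(T)$.

We first show that $\sL(\rho)>0$. Let $q$ be the index in $H$ of the identity component $H^0$. The group $H/H^0$ is generated by the image of $\theta$, so $1/q\in\sigma(T)$. Let $\eta_0$ be the average of $\eta$ over cosets of $H^0$. Then $\eta_0\ge0$, and $\eta_0$ is a positive constant on $H^0$. The difference $\eta-\eta_0$ is a uniform limit of linear combinations of characters that are nontrivial on $H^0$. Such a character has infinite image, so its $\beta$ is irrational. If $\xi$ is the corresponding eigenfunction, then $e(m\beta)=\int\bar\xi\cdot T^m\xi\,d\mu$ is an aperiodic correlation sequence. By (i) and (ii),
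\[
\sL(\rho)=\sL_m\big(\eta_0(m\theta)\big)\ge\eta_0(0)\,\sL(\one_{q\Z})>0.
\]

We can now define the mean $\sM^\rho(c)=\sL(\rho c)/\sL(\rho)$. It satisfies $\sM^\rho(\one_R)=0$ and $\sM^\rho_m(\|m\theta_i\|)\le\delta$ for each $i$. It also satisfies (b). Indeed, let $c$ be as in (b) and let $\beta\in\sigma(T)$ have eigenfunction $\xi$. Multiplying $c(m)$ by $e(m\beta)$ amounts to replacing $F_0,F_1$ by $\bar\xi F_0,\xi F_1$. This preserves the hypothesis of (b), because $\xi$ is $Z_1$-measurable. Hence $\sL_m(e(m\beta)c(m))=0$ by \eqref{eq:aper} and (i), and uniform approximation gives $\sL(\rho c)=0$.

Let $\sM$ be a weak$^*$ cluster point of the means $\sM^\rho$ as $\delta\to0$ and the finite set $\{\theta_1,\dots,\theta_d\}$ exhausts $\sigma(T)$.
\end{proof}

\subsection{From three terms to four}

\begin{lemma}\label{lem:lower}
Every localized mean $\sM$ satisfies $\sM(\phi_k)\ge\mu(A)^{k+1}$.
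\end{lemma}

\begin{proof}
Eigenfunctions span $L^2(Z_1)$, so (a) gives $\sM_m(\|T^mF-F\|_2)=0$ for every $F\in L^2(Z_1)$. Combining this with (b) for $\ell=2$, we get
\begin{equation}\label{eq:three}
\sM_m\int F_0\cdot T^mF_1\cdot T^{2m}F_2\,d\mu=\int\prod_{j=0}^2\E(F_j|Z_1)\,d\mu
\end{equation}
for all bounded $F_0,F_1,F_2$. For $k=1,2$ it follows that $\sM(\phi_k)=\int\E(\one_A|Z_1)^{k+1}d\mu$, and Jensen's inequality applies.

Let $k=3$. By (b) we may replace $\one_A$ by $\E(\one_A|Z_2)$. We approximate this function in $L^1$ by a continuous function $F\colon Y\to[0,1]$ on a $2$-step nilsystem factor $(Y=G/\Gamma,\tau)$. The resulting error in the correlation is uniform in $m$. Define a probability measure $\lambda$ on $Y^4$ by
\[
\int\Phi\,d\lambda=\sM_m\int_Y\Phi(x,\tau^mx,\tau^{2m}x,\tau^{3m}x)\,d\mu_Y(x),\qquad\Phi\in C(Y^4).
\]
It suffices to show that $\int F^{\otimes4}d\lambda\ge(\int F\,d\mu_Y)^4$.

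\smallskip
\emph{The first three coordinates.} The conditional expectation onto $Y$ of an eigenfunction of $X$ is zero or an eigenfunction of $Y$. So for functions on $Y$, the conditional expectation onto $Z_1$ is given by \eqref{eq:fiber}. Formula \eqref{eq:three} therefore says that the first three coordinates of $\lambda$ have the law of $(x,ux,vx)$, where $x\in Y$ and $u,v\in K$ are independent and uniformly distributed.

\smallskip
\emph{The fourth coordinate.} We claim that $\lambda$ is supported on the compact set
\[
\Sigma=\{(x,ux,vx,u^{-3}v^3x)\colon x\in Y,\ u,v\in K\}.
\]
Let $V$ be a neighborhood of the identity in $G$. The characters of $G/G_2\Gamma$ are eigenfunctions and determine its topology. By (a), the set of $m$ with $\tau^m\in VG_2\Gamma$ has $\sM$-measure $1$. For such an $m$, write $\tau^m=gz\gamma$ with $g\in V$, $z\in G_2$ and $\gamma\in\Gamma$, and let $x=y\Gamma$. Since commutators are central,
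\[
(g\gamma)^j=g^j\gamma^j[\gamma,g]^{\binom j2}\qquad\text{and}\qquad\gamma^jx=[\gamma,y]^jx.
\]
With $u=z[\gamma,y]$ and $t=[\gamma,g]$, this gives
\[
\tau^{jm}x=g^j\,u^jt^{\binom j2}x\qquad(0\le j\le3).
\]
The point $(x,ux,u^2tx,u^3t^3x)$ lies in $\Sigma$, as one sees by taking $v=u^2t$. When $V$ is small, the factors $g^j$ move all points of $Y$ uniformly little. Hence $\int\operatorname{dist}(\cdot,\Sigma)\,d\lambda=0$, which proves the claim.

Since $K$ acts freely, a point of $\Sigma$ is determined by its first three coordinates. Thus $\lambda$ is the law of $(x,ux,vx,u^{-3}v^3x)$.

\smallskip
\emph{Positivity.} Replace $x$ by $zx$, with $z$ uniform in $K$, and put $a=zu$, $b=zv$, $t=za^{-3}$. The map $(z,u,v)\mapsto(a,b,t)$ is an automorphism of $K^3$, and the four points become $(ta^3x,ax,bx,tb^3x)$. By two applications of the Cauchy--Schwarz inequality,
\begin{align*}
\int F^{\otimes4}\,d\lambda
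&=\int_Y\int_K\Big(\int_KF(ta^3x)F(ax)\,da\Big)^2dt\,d\mu_Y(x)\\
&\ge\Big(\int_Y\widetilde F^{\,2}\,d\mu_Y\Big)^2\ge\Big(\int_YF\,d\mu_Y\Big)^4.\qedhere
\end{align*}
\end{proof}

\section{Optimal recurrence along \texorpdfstring{$\{f(n),2f(n),\dots,kf(n)\}$}{(f(n),2f(n),...,kf(n))}}\label{sec:sequences}

It remains to check the hypotheses of Proposition~\ref{prop:criterion}. For (i), we pass from arithmetic progressions to polynomials, and then to primes.

\subsection{Aperiodic correlations along polynomials}

\begin{lemma}\label{lem:nil}
Let $\psi(m)=F(\tau^mx)$, where $\tau$ is a nilrotation and $F$ is continuous, and let $P\in\Z[n]$ be nonconstant. There is $q\in\N$ such that for all positive multiples $d$ of $q$,
\begin{equation}\label{eq:subst}
\langle\psi(P(n))\rangle=\frac1d\sum_{r=1}^d\langle\psi(dn+P(r))\rangle,
\end{equation}
and all these limits exist.
\end{lemma}

\begin{proof}
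Suppose first that $\tau$ is minimal on a connected nilmanifold $G/\Gamma$. We show that $(\tau^{Q(n)}x)$ is well distributed for every nonconstant $Q\in\Z[n]$. Write $\tau=g\gamma$ with $g\in G^0$ and $\gamma\in\Gamma$. Then $\tau y\Gamma=g(\gamma y\gamma^{-1})\Gamma$ for $y\in G^0$. So $\tau$ acts on the torus $G/[G^0,G^0]\Gamma$ by an affine map, whose linear part is unipotent because $G$ is nilpotent. Hence every nontrivial character $\chi$ of this torus satisfies $\chi(\tau^mx)=e(S(m))$ for some real polynomial $S$.

The orbit is dense, so $e(S(m))$ takes infinitely many values, and $S$ has an irrational coefficient of positive degree. If $i$ is the largest such degree, then the coefficient of $n^{i\deg Q}$ in $S(Q(n))$ is irrational. Weyl's theorem and Theorem~\ref{thm:leibman}(2) give the assertion.

In general, let $q$ be the number of components of the orbit closure of $x$, and let $q\mid d$. Both $P(dn+r)$ and $dn+P(r)$ have the form $qQ(n)+P(r)$ with $Q\in\Z[n]$ nonconstant. By Theorem~\ref{thm:leibman}(1) and the connected case, the mean of $\psi$ along either sequence is the integral of $F$ over the component containing $\tau^{P(r)}x$. Averaging over $r$ gives \eqref{eq:subst}.
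\end{proof}

\begin{lemma}\label{lem:poly}
If $c$ is an aperiodic correlation sequence and $P\in\Z[n]$ is nonconstant, then $\langle c(P(n))\rangle=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HK} we may replace the functions in \eqref{eq:corr} by their conditional expectations on $Z_s$ for a large $s$. This affects neither the hypothesis nor the conclusion. Given $\delta>0$, we approximate them in $L^1$ by continuous functions $F_j'$ on a nilsystem factor $(Y,\tau)$, keeping their sup norms bounded. We obtain a sequence $c'$ with $|c-c'|\le\delta$ everywhere, of the form
\[
c'(m)=\int_Y\psi_x(m)\,d\mu_Y(x),\qquad\psi_x(m)=\prod_{j=0}^\ell F_j'(\tau^{jm}x).
\]
Lemma~\ref{lem:nil} applies to each $\psi_x$, on the nilmanifold $Y^{\ell+1}$. It shows that $\psi_x$ has a mean along every nonconstant polynomial, and that \eqref{eq:subst} holds for $\psi_x$ with $d=i!$ once $i$ is large. By dominated convergence,
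\[
\langle c'(P(n))\rangle=\lim_{i\to\infty}\frac1{i!}\sum_{r=1}^{i!}\langle c'(i!\,n+P(r))\rangle.
\]
Since $c$ is aperiodic, each mean on the right has modulus at most $\delta$. Therefore $\limsup_N|\frac1N\sum_{n\le N}c(P(n))|\le2\delta$.
\end{proof}

\subsection{Optimal recurrence along polynomials at primes}

\begin{lemma}\label{lem:pet}
For all $\ell,D\in\N$ there is $s\ge2$ such that
\begin{equation}\label{eq:pet}
\Big|\frac1N\sum_nb(n)\int F_0\prod_{j=1}^\ell T^{P_j(n)}F_j\,d\mu\Big|\le2\|b\|_{U^s}
\end{equation}
for all $P_j\in\Z[n]$ of degree at most $D$, all $|F_j|\le1$, all $N$, and all real $b$ supported in $[1,N]$.
\end{lemma}

\begin{proof}
Call a list $\mathcal P=(P_1,\dots,P_\ell)$ \emph{$s$-good} if \eqref{eq:pet} holds for all $F_j$, $N$ and $b$. Constant members can be absorbed into $F_0$, and we always discard them. Order the list so that $P_1$ has the least degree, and for $h\in\Z$ let
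\[
\mathcal P_h=\big(P_j(n+h)-P_1(n),\ P_j(n)-P_1(n)\big)_{1\le j\le\ell}.
\]
If $\mathcal P$ is empty, so is $\mathcal P_h$. By the Cauchy--Schwarz inequality in $L^2(\mu)$, the square of the left side of \eqref{eq:pet} is at most
\[
\frac1N\sum_{|h|<N}\frac1N\sum_n\Delta_hb(n)\int\prod_{j=1}^\ell T^{P_j(n+h)}F_j\cdot T^{P_j(n)}\overline{F_j}\,d\mu.
\]
Composing the integrand with $T^{-P_1(n)}$ turns its exponents into $\mathcal P_h$. If every $\mathcal P_h$ is $s$-good, then by \eqref{eq:holder} the expression is at most $4\|b\|_{U^{s+1}}^2$, so $\mathcal P$ is $(s+1)$-good. In particular the empty list, being $1$-good, is $s$-good for every $s$.

The \emph{type} of a list is $(t_D,\dots,t_1)$, where $t_i$ is the number of distinct leading coefficients among its members of degree $i$. Types are well ordered lexicographically. Passing from a nonempty $\mathcal P$ to $\mathcal P_h$ lowers $t_{\deg P_1}$ by one and leaves $t_i$ unchanged for $i>\deg P_1$, so it lowers the type. Moreover $\mathcal P_h$ has at most $2\ell$ members, and such lists have only finitely many types. By induction on the type, every list is $s$-good for all $s$ above a threshold depending only on its type and length. This proves the lemma.
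\end{proof}

\begin{proposition}\label{prop:primes}
If $c$ is an aperiodic correlation sequence and $f\in\Z[x]$ is nonconstant, then $\langle c(f(p_n))\rangle=0$.
\end{proposition}

\begin{proof}
We may assume $|F_j|\le1$ in \eqref{eq:corr}. By the prime number theorem it suffices to show that $\langle\Lambda'(m)c(f(m))\rangle=0$. Splitting into residue classes modulo $W$ gives
\[
\frac1{WN}\sum_{W<m\le W(N+1)}\Lambda'(m)c(f(m))
=\frac1{\varphi(W)}\sum_{\substack{1\le r\le W\\(r,W)=1}}\frac1N\sum_{n=1}^N\Lambda'_{w,r}(n)\,c(f(Wn+r)).
\]
Write $\Lambda'_{w,r}=1+(\Lambda'_{w,r}-1)$. The contribution of $1$ tends to $0$ as $N\to\infty$, by Lemma~\ref{lem:poly}. By Lemma~\ref{lem:pet} with $P_j(n)=jf(Wn+r)$, the remaining contribution has modulus at most $2\max_r\|(\Lambda'_{w,r}-1)\one_{[1,N]}\|_{U^s}$, where $s$ does not depend on $w$. For fixed $w$, changing the range of $m$ by $O(W)$ terms has no effect in the limit. Letting $N\to\infty$ and then $w\to\infty$, we conclude by Theorem~\ref{thm:GTZ}.
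\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
If $f$ is constant, then $f=0$ and the statement is trivial. Otherwise, suppose that $\{n\colon f(p_n)\in R\}$ has density $0$ along some sequence $N_i\to\infty$. Let $\sL$ be a weak$^*$ cluster point of the means
\[
c\mapsto\frac1{N_i}\sum_{n=1}^{N_i}c(f(p_n)).
\]
Then $\sL(\one_R)=0$, and Proposition~\ref{prop:primes} gives (i). Given $q$, choose $r$ coprime to $q$ with $q\mid f(r)$. Every prime $p\equiv r\pmod q$ satisfies $q\mid f(p)$, so $\sL(\one_{q\Z})\ge1/\varphi(q)$ by the prime number theorem in arithmetic progressions. This gives (ii), and contradicts Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Optimal recurrence along progressions and Hardy field sequences}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
(1) If the set is not syndetic, it misses intervals $I_i\subset\N$ with $|I_i|\to\infty$. Let $\sL$ be a cluster point of the means $c\mapsto|I_i|^{-1}\sum_{n\in I_i}c(qn+r)$. Then $\sL(\one_R)=0$, and (i) holds by the definition of aperiodicity. If $1/d\in\sigma(T)$, the ergodicity of $T^q$ forces $(d,q)=1$, so $\sL(\one_{d\Z})=1/d$. This contradicts Proposition~\ref{prop:criterion}.

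(2) Here we need one further result, due to Frantzikinakis \cite[Theorem 2.2]{F10}: for such $f$, every correlation sequence $c$ of every system satisfies $\langle c(\lfloor f(n)\rfloor)\rangle=\langle c(n)\rangle$. The sequence $\one_{q\Z}$ is a correlation sequence of the rotation on $\Z/q\Z$. So every cluster point of the means $c\mapsto\frac1N\sum_{n\le N}c(\lfloor f(n)\rfloor)$ satisfies (i) and (ii), and we conclude as in the proof of Theorem~\ref{thm:primes}.
\end{proof}

\end{document}
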